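\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\pf{\medbreak\noindent{\bf Proof:}\enspace}
\def\qed{\hfill{\bf QED}\medbreak}
\DeclareMathOperator{\tr}{Tr}
\def\dg{\dagger}
\def\ot{\otimes}
\def\bra{\langle}
\def\ket{\rangle}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}

\title{Stability of the Equality Conditions \\ for Strong Subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ruskai showed that equality holds in the strong subadditivity of quantum
entropy exactly when
$\log \rho_{123} - \log \rho_{12} = \log \rho_{23} - \log \rho_2$.
We determine how stable this characterization is. Let $\Delta$ be the
deficit in strong subadditivity and $n$ the dimension of subsystem $2$.
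We prove that every state lies within trace-norm distance
$K n^K \Delta^{1/(448 n)}$ of the exact solutions of Ruskai's equation,
where $K$ is an absolute constant. The other two dimensions do not enter.
We also construct states whose distance from all solutions is at least
$\Delta^{1/(2n-2)}/(200 n)$. The optimal H\"older exponent is therefore of
order $1/n$, and no dimension-independent exponent is possible. This answers
a question of Salzmann, Bergh and Datta. Similar results hold for the
monotonicity of relative entropy under partial traces. The main tool is a
structure theorem for the approximate fixed points of a channel, which needs
no spectral gap and no lower bound on eigenvalues.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Strong subadditivity}

Let $\rho = \rho_{123}$ be a density matrix on a finite-dimensional space
$\cH_1 \ot \cH_2 \ot \cH_3$, and let $S(\rho) = -\tr \rho \log \rho$, with
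natural logarithms. The strong subadditivity (SSA) theorem of Lieb and
Ruskai \cite{LR} says that the conditional mutual information
\begin{equation}
 \Delta(\rho) = S(\rho_{12}) + S(\rho_{23}) - S(\rho_{123}) - S(\rho_2)
\end{equation}
is non-negative. Ruskai \cite{Ru} proved that a strictly positive density
matrix $\mu$ has $\Delta(\mu) = 0$ if and only if
\begin{equation} \label{eq:log}
 \log \mu_{123} - \log \mu_{12} = \log \mu_{23} - \log \mu_2 ,
\end{equation}
and Petz \cite{Pz} had given conditions in another form. Hayden, Jozsa, Petz
and Winter \cite{HJPW} then found all solutions. A density matrix $\mu$,
strictly positive or not, has $\Delta(\mu) = 0$ if and only if there are
decompositions
\begin{equation} \label{eq:HJPW}
 \cH_2 = \bigoplus_j \cL_j \ot \cK_j , \qquad
 \mu = \bigoplus_j \kappa_j \ot \nu_j ,
\end{equation}
with $\kappa_j \geq 0$ on $\cH_1 \ot \cL_j$ and $\nu_j \geq 0$ on
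$\cK_j \ot \cH_3$. Such $\mu$ are called {\em Markov states}. Adding small
multiples of the identity to $\kappa_j$ and $\nu_j$ shows that the strictly
positive ones are dense among them. Hence
\begin{equation}
 d(\rho) = \inf \big\{ \| \rho - \mu \|_1 : \mu \hbox{ is a Markov state} \big\}
\end{equation}
is also the distance from $\rho$ to the states which solve (\ref{eq:log}).

\subsection{Approximate equality}

If $\Delta(\rho)$ is small, must $d(\rho)$ be small? Ibinson, Linden and
Winter \cite{ILW} showed that the relative entropy distance to the Markov
states can be much larger than $\Delta$. The antisymmetric states studied by
Christandl, Schuch and Winter \cite{CSW} show that a bound on $d(\rho)$ must
depend on the dimensions.

Most later work has replaced $d(\rho)$ by a weaker notion. Fawzi and Renner
\cite{FR} proved that when $\Delta$ is small, $\rho_{123}$ can be
approximately recovered from $\rho_{12}$ by a channel acting on subsystem
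$2$. This was sharpened in \cite{JRSWW,SBT}, and Yang \cite{Ya} has recently
turned these bounds into identities. In general, however, the recovered state
is not a Markov state.

For $d(\rho)$ itself, the closest earlier result is due to Salzmann, Bergh
and Datta \cite{SBD}. By a compactness argument, they showed that
$d(\rho) \leq f(\dim \cH_{123}, \Delta)$ for some function $f$ which tends to
zero with $\Delta$. They left open the problem of finding an explicit $f$.
The recent survey \cite{RRBLT} also lists as open the question of lower bounds
on $\Delta$ in terms of the distance to the Markov states.

\subsection{Main results}

We give an explicit bound and show that its form is optimal. Throughout,
$n = \dim \cH_2$.

\begin{thm} \label{thm:main}
There is an absolute constant $K$ such that every density matrix
$\rho_{123}$ satisfies
\begin{equation} \label{eq:main}
 d(\rho) \leq K n^K \, \Delta(\rho)^{1/(448 n)} ,
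\end{equation}
whatever the dimensions of $\cH_1$ and $\cH_3$.
\end{thm}

Equivalently, SSA holds with the remainder term
$\Delta(\rho) \geq [ d(\rho)/(K n^K) ]^{448 n}$. Setting $\Delta = 0$ gives
back the necessity of the equality conditions.

\begin{thm} \label{thm:example}
For every $n \geq 2$ and $0 < t \leq \frac14$ there is a strictly positive
density matrix $\rho(t)$ on ${\bf C}^2 \ot {\bf C}^n \ot {\bf C}^2$ with
\begin{equation} \label{eq:example}
 \Delta[\rho(t)] \leq 4 \, (4t)^{2n-2} , \qquad
 d[\rho(t)] \geq \frac{t}{25 n} .
\end{equation}
In particular $d \geq \Delta^{1/(2n-2)}/(200n)$. The lower bound on $d$
remains true if ${\bf C}^n$ is first embedded in a larger finite-dimensional
space.
\end{thm}

\subsection{Overview}

As in \cite{HJPW}, we pass from a recovery channel to a channel on $\cH_2$ and
study its fixed points. The difficulty is that these are now only
approximate. The channel may relax on many different time scales, and
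$\rho_2$ may have eigenvalues of every size. We build the decomposition
(\ref{eq:HJPW}) in at most $2n-2$ steps, each of which {\em multiplies} the
error by a fixed power of the desired accuracy. This produces the exponent of
order $1/n$.

Section~\ref{sect:impl} describes some consequences of the two theorems, and
Section~\ref{sect:tools} collects the tools. Section~\ref{sect:fixed}
contains the structure theorem for approximate fixed points, from which
Theorem~\ref{thm:main} is deduced in Section~\ref{sect:proof}.
Section~\ref{sect:example} proves Theorem~\ref{thm:example} and can be read
independently. Relative entropy is treated in Section~\ref{sect:mono}, and
Section~\ref{sect:conc} comments on related work and on what remains open.

\section{Implications of the stability bounds} \label{sect:impl}

\subsection{Comparison with the classical case}

For a probability distribution $p(a,b,c)$, the deficit $\Delta$ is the
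relative entropy of $p$ with respect to the Markov chain
$p(a,b) p(b,c)/p(b)$. Pinsker's inequality then gives
$d \leq \sqrt{2 \Delta}$. Theorem~\ref{thm:example} shows that the quantum
case differs in the exponent as well as in the constant, even though
subsystems $1$ and $3$ will be classical bits in our example. Taking
$t = \frac18$ gives states with $\Delta \leq 4^{2-n}$ and $d \geq 1/(200n)$.

\subsection{The optimal exponent}

Let $\alpha_n$ be the supremum of all $\alpha$ for which
$d \leq C \Delta^\alpha$ holds, with some finite $C$, on all states with
$\dim \cH_2 = n$. Also let $\epsilon_n(\delta)$ be the infimum of
$\Delta(\rho)$ over the states with $\dim \cH_2 = n$ and
$d(\rho) \geq \delta$.

\begin{cor} \label{cor:exp}
For $n \geq 2$ and $0 < \delta \leq 1/(100n)$,
\begin{equation}
 \frac{1}{448 n} \leq \alpha_n \leq \frac{1}{2n-2} , \qquad
 \Big( \frac{\delta}{K n^K} \Big)^{448 n} \leq \epsilon_n(\delta)
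 \leq 4 \, (100 n \delta)^{2n-2} .
\end{equation}
\end{cor}

The lower bounds restate Theorem~\ref{thm:main}. The upper bounds follow from
Theorem~\ref{thm:example} by letting $t \to 0$ and by setting
$t = 25 n \delta$, respectively. Thus, for $\delta \leq (200n)^{-2}$, the
quantity $\log [1/\epsilon_n(\delta)]$ lies between two absolute multiples of
$n \log (1/\delta)$. Moreover, no inequality $d \leq C \Delta^\alpha$ can hold
with a universal $\alpha > 0$, even if $C$ depends arbitrarily on all three
dimensions.

\section{Mathematical tools} \label{sect:tools}

\subsection{Conventions}

We write $\| \cdot \|_p$ for the Schatten norms, $|X| = (X^\dg X)^{1/2}$, and
$X_\pm$ for the positive and negative parts of a self-adjoint $X$. Inverses
are taken on supports, and tensor factors of the identity are omitted.

The notation $X = O(\eta)$ means that $\|X\|_1 \leq K n^K \eta$ for an
absolute constant $K$, which may change from line to line. For $n \times n$
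matrices, any other Schatten norm gives the same notion. A sum of polynomially
many errors which obey one such bound is again $O(\eta)$. We will never
multiply an unbounded number of these constants together.

\subsection{Recovery channels}

Let $H(\rho,\gamma) = \tr \rho (\log \rho - \log \gamma)$ be the relative
entropy. The following is the trace-norm form of the universal recovery
theorem \cite{JRSWW}, which refines \cite{FR}.

\begin{thm} \label{thm:rec}
Let $\gamma_{23}$ be a density matrix with $\gamma_2 > 0$. There is a channel
$\cR$ from $\cH_2$ to $\cH_2 \ot \cH_3$ with $\cR(\gamma_2) = \gamma_{23}$
such that

{\em (i)} $\| \rho_{123} - \cR(\rho_{12}) \|_1 \leq 2 \sqrt{\Delta(\rho)}$ for
every state $\rho_{123}$ with $\rho_{23} = \gamma_{23}$;

{\em (ii)} $\| \rho_{23} - \cR(\rho_2) \|_1^2 \leq
4 [ H(\rho_{23},\gamma_{23}) - H(\rho_2,\gamma_2) ]$ for every state
$\rho_{23}$ supported in the support of $\gamma_{23}$.
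\end{thm}

\subsection{Dirichlet forms} \label{sect:dir}

Let $\Lambda$ be a completely positive map on the $n \times n$ matrices which
is a contraction for $\| \cdot \|_2$. Then
\begin{equation}
 N(X) = \big[ {\rm Re} \, \tr X^\dg (X - \Lambda X) \big]^{1/2}
\end{equation}
is a seminorm. It satisfies $N(X^\dg) = N(X) \leq \sqrt2 \, \|X\|_2$, and
expanding the square gives
\begin{equation} \label{eq:move}
 \| X - \Lambda X \|_2 \leq \sqrt2 \, N(X) .
\end{equation}
For a block matrix, let $N^2$ be the sum of its values on the blocks. The next
lemma is the basic property of non-commutative Dirichlet forms
\cite{AHK,Ci}.

\begin{lem} \label{lem:dir}
If $X$ is a self-adjoint block matrix, then
$N(X_+)^2 + N(X_-)^2 \leq N(X)^2$. For any rectangular block matrix $R$, one
has $N(|R|) \leq \sqrt2 \, N(R)$.
\end{lem}

\pf Let $c = \tr X_+ \Lambda(X_-) + \tr X_- \Lambda(X_+)$, with $\Lambda$
acting on each block. Complete positivity gives $c \geq 0$. Since
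$X_+ X_- = 0$, we have $N(X_+ \mp X_-)^2 = N(X_+)^2 + N(X_-)^2 \pm c$. This
proves the first claim and shows that $N(|X|) \leq N(X)$. For the second
claim, apply this to
$X = \left( \begin{smallmatrix} 0 & R \\ R^\dg & 0 \end{smallmatrix} \right)$,
for which $|X| = |R^\dg| \oplus |R|$. \qed

\subsection{Approximate multiplication}

We will need to multiply matrices by projections and partial isometries while
keeping control of $N$. The following substitute for multiplication does so
with a bound that is linear in $N$.

\begin{lem} \label{lem:mult}
Let $G = G_1 + \dots + G_k$, where either $k = 1$, or the $G_a$ are positive
semi-definite with mutually orthogonal supports. Given a matrix $Z$ and
$t > 0$, put $M = (G G^\dg + t^2 Z Z^\dg)^{1/2}$ and $A = G^\dg M^{-1}$. Then
$\|A\|_\infty \leq 1$ and
\begin{align}
 \big\| A |G^\dg| - G^\dg \big\|_\infty & \leq t \|Z\|_\infty ,
   \label{eq:mult1} \\
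 \sum_a N(G_a^\dg M^{-1} Z)^2 & \leq N(Z)^2 + t^{-2} \sum_a N(G_a)^2 .
   \label{eq:mult2}
\end{align}
If $G \geq 0$ and $Q$ is its spectral projection for $[0,\ell)$, then
\begin{equation} \label{eq:mult3}
 \| A Z - Z \|_2 \leq t \ell^{-1} \|Z\|_2^2 + 2 \| Q Z \|_2 .
\end{equation}
\end{lem}

\pf Since $G G^\dg \leq M^2$, the matrix $A$ is a contraction and
$A M = G^\dg$. Operator monotonicity of the square root gives
$|G^\dg| \leq M \leq |G^\dg| + t \|Z\|_\infty I$, and (\ref{eq:mult1})
follows. If $G \geq 0$, multiplying on the right by $G^{-1}(I-Q)$ gives
$\| (A-I)(I-Q) \|_\infty \leq t \|Z\|_\infty / \ell$, which implies
(\ref{eq:mult3}).

Now consider the row $R = (G_1, \dots, G_k, tZ)$. It has $R R^\dg = M^2$, so
that $|R| = R^\dg M^{-1} R$. The blocks of $|R|$ include the matrices
$t G_a^\dg M^{-1} Z$ and their adjoints. Hence
$2 t^2 \sum_a N(G_a^\dg M^{-1} Z)^2 \leq N(|R|)^2 \leq 2 N(R)^2$, which is
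(\ref{eq:mult2}). \qed

\subsection{Spectral averaging}

The last tool is an elementary form of Wegner's estimate \cite{We}.

\begin{lem} \label{lem:avg}
Let $h_0$ be self-adjoint and $g \geq 0$, and let $Q(c)$ be the spectral
projection of $h_0 + c g$ for $(-\ell,\ell)$. Then
$\int_{\bf R} \tr [g Q(c)] \, dc \leq 2 n \ell$.
\end{lem}

\pf The eigenvalues $\lambda_i(c)$ and orthonormal eigenvectors $v_i(c)$ can be
chosen analytic in $c$, and $\lambda_i' = \bra v_i, g v_i \ket \geq 0$. The
integral is thus the sum over $i$ of the integrals of $\lambda_i'$ over
$\{ c : |\lambda_i(c)| < \ell \}$. Each is at most $2 \ell$. \qed

\section{Approximate fixed points} \label{sect:fixed}

\subsection{The structure theorem}

\begin{thm} \label{thm:struct}
Let $\Lambda$ and $N$ be as in Section~\ref{sect:dir}, let $\sigma$ be a
density matrix on ${\bf C}^n$ with $N(\sigma^{1/2}) = 0$, and let $\tau > 0$.
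There are a decomposition
${\bf C}^n = \cH_0 \oplus \bigoplus_j \cL_j \ot \cK_j$ and matrices
$\omega_j^{1/2} \geq 0$ on $\cK_j$, with $\tr \omega_j = 1$, such that the
space
\begin{equation}
 \cW = \Big\{ 0 \oplus \bigoplus_j x_j \ot \omega_j^{1/2} :
   x_j \in {\mathcal B}(\cL_j) \Big\}
\end{equation}
has the following properties.

{\em (a)} If $X \in \cW$ and $\|X\|_2 \leq 1$, then $N(X) = O(\tau)$.

{\em (b)} If $0 \leq X \leq \sigma^{1/2}$ and $N(X) \leq \tau^{28 n}$, then $X$
is within $O(\tau)$ of $\cW$.
\end{thm}

The proof occupies the rest of this section. We assume that
$\tau \leq 1/(K_0 n^{K_0})$, where $K_0$ is a large absolute constant chosen
after all the implied constants below. For larger $\tau$ the theorem holds
trivially with $\cW = \{0\}$, since $\|X\|_2 \leq 1$ in (b).

\subsection{Frames}

A {\em frame of level $s$} consists of the following data.
\begin{itemize}
\item Non-zero, mutually orthogonal projections $P_1, \dots, P_k$ with sum $I$.
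\item Matrices $Z_a = P_a Z_a$ with $N(Z_a) \leq s$ and
 $\| \sigma^{1/2} - \sum_a Z_a \|_2 \leq k \tau^2$.
\item A forest with vertices $1, \dots, k$ and, for each edge $\{a,b\}$, a
 matrix $Y_{ab} = P_a Y_{ab} P_b = Y_{ba}^\dg$ with $\|Y_{ab}\|_2 = 1$ and
 $N(Y_{ab}) \leq s$.
\end{itemize}
The $Z_a$ have orthogonal ranges, so $\|Z_a\|_2 \leq 2$. The {\em size} of a
frame is its number of vertices plus its number of edges. It is at most
$2n-1$.

Begin with the frame $P_1 = I$, $Z_1 = \sigma^{1/2}$, regarded as having level
$\tau^{28n}$. Whenever the current frame has level $s$ and there is a frame of
larger size and level $s \tau^{-14}$, pass to that frame. This process stops
after at most $2n-2$ steps. From now on we fix the final frame. Its level $s$
satisfies
\begin{equation} \label{eq:level}
 \tau^{28 n} \leq s \leq \tau^{28} ,
\end{equation}
and no frame of level $s \tau^{-14}$ has larger size.

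\begin{lem} \label{lem:max}
{\em (i)} If $a$ and $b$ lie in different trees of the forest and
$X = P_a X P_b$ has $N(X) \leq s \tau^{-13}$, then $\|X\|_2 < \tau$.

{\em (ii)} No self-adjoint $h_0 = P_a h_0 P_a$ with $N(h_0) \leq s \tau^{-4}$
has both an eigenvalue $\geq \tau$ and an eigenvalue $\leq -\tau$.
\end{lem}

\pf If (i) failed, we could add the edge $\{a,b\}$ with $Y_{ab} = X/\|X\|_2$
and obtain a larger frame of level $s \tau^{-14}$.

Suppose that (ii) fails. We will split the vertex $a$ in two. Let $F$ range
over $Z_a$ and the matrices $Y_{ab}$ on the edges at $a$. There are at most $n$
of these, and each has $F = P_a F$, $\|F\|_2 \leq 2$ and $N(F) \leq s$. Put
$g = \sum_F |F^\dg|$, so that $g = P_a g P_a$, $\|g\|_\infty \leq 2n$ and
$N(g) \leq \sqrt2 \, n s$.

Apply Lemma~\ref{lem:avg} with $\ell = \tau^6$. It gives a
$c \in [0, \tau/(4n)]$ for which the spectral projection $Q$ of
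$h = h_0 + c g$ for $(-\ell,\ell)$ satisfies $\tr g Q \leq 8 n^2 \tau^5$.
Since $|F^\dg|^2 \leq 2 g$, every $F$ then has
\begin{equation}
 \| Q F \|_2 \leq 4 n \tau^{5/2} .
\end{equation}
Moreover, $N(h) \leq 2 s \tau^{-4}$. Because $\|c g\|_\infty \leq \tau/2$, both
$h_+$ and $h_-$ are non-zero. Let $P'$ be the support projection of $h_+$ and
let $P'' = P_a - P'$.

For each $F$, apply Lemma~\ref{lem:mult} with $G_1 = h_+$, $G_2 = h_-$, $Z = F$
and $t = \tau^9$. This gives $F' = h_+ M^{-1} F = P' F'$ and
$F'' = h_- M^{-1} F = P'' F''$ with
\begin{equation}
 \| F' + F'' - F \|_2 \leq 4 \tau^3 + 8 n \tau^{5/2} \leq \tau^2 , \qquad
 N(F'), \, N(F'') \leq 3 s \tau^{-13} .
\end{equation}
Replace $P_a$ by $P', P''$, and replace $Z_a$ by $Z_a', Z_a''$. The error in
the approximation of $\sigma^{1/2}$ grows by at most $\tau^2$. For each edge
$\{a,b\}$, one of $Y_{ab}', Y_{ab}''$ has Hilbert-Schmidt norm at least
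$\frac12$, and it is still supported on the right in $P_b$. Normalize it, and
attach the edge to the corresponding new vertex.

Splitting a vertex in this way creates no cycle. We have therefore obtained a
frame of level $s \tau^{-14}$ with one more vertex and the same number of
edges, which is a contradiction. \qed

\subsection{Rigidity}

Call a vertex $a$ {\em active} if it lies on an edge or if
$\|Z_a\|_2 \geq \tau^2$. In the first case put $w_a = |Y_{ab}^\dg|$ for one
edge at $a$, and otherwise put $w_a = |Z_a^\dg|/\|Z_a\|_2$. Then
\begin{equation} \label{eq:w}
 w_a = P_a w_a P_a \geq 0 , \qquad \|w_a\|_2 = 1 , \qquad
 N(w_a) \leq \sqrt2 \, s \tau^{-2} .
\end{equation}
A tree of the forest either has only active vertices, in which case we call it
active, or is a single inactive vertex. Set $s_* = s \tau^{-4}/8$.

\begin{lem} \label{lem:rigid}
Let $a$ be active and $\|X\|_2 \leq 1$.

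{\em (i)} If $X = P_a X P_a$ and $N(X) \leq 4 s_*$, then
$X = \lambda w_a + O(\tau)$ with $\lambda = \tr w_a X$.

{\em (ii)} If $X = P_a X$ and $N(X) \leq 2 s_*$, then
$|X^\dg| = \lambda w_a + O(\tau)$ with $0 \leq \lambda \leq 1$. Hence
$X = \lambda w_a V + O(\tau)$ for a contraction $V$.
\end{lem}

\pf In (i) we may take real and imaginary parts and assume that $X$ is
self-adjoint. For $|c| \leq 3 \sqrt n$, the matrix $h = X - c w_a$ has
$N(h) \leq s \tau^{-4}$. Since $\|w_a\|_\infty \geq n^{-1/2}$, at
$c = 3 \sqrt n$ we have $\|h_-\|_\infty \geq 2$ and $\|h_+\|_\infty \leq 1$.
At $c = -3 \sqrt n$ the roles are reversed. So the two norms are equal for some
intermediate $c$, and for that $c$ Lemma~\ref{lem:max}(ii) gives
$\|h\|_\infty < \tau$. Replacing $c$ by $\tr w_a X$ can only decrease
$\|h\|_2$.

Part (ii) follows from (i), Lemma~\ref{lem:dir} and the polar decomposition.
\qed

\subsection{Transport along a tree}

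For an edge $\{a,b\}$, write the polar decomposition as
$Y_{ab} = U_{ab} |Y_{ab}| = |Y_{ab}^\dg| U_{ab}$, so that
$U_{ba} = U_{ab}^\dg$. The matrices $|Y_{ab}^\dg|$ and $|Y_{ab}|$ are unit
vectors for $\| \cdot \|_2$, so Lemma~\ref{lem:rigid}(ii) gives
\begin{equation} \label{eq:edge}
 |Y_{ab}^\dg| = w_a + O(\tau) , \qquad |Y_{ab}| = w_b + O(\tau) .
\end{equation}
Consequently
\begin{equation} \label{eq:U}
 U_{ab} w_b = w_a U_{ab} + O(\tau) , \qquad
 U_{ba} U_{ab} w_b = w_b + O(\tau) .
\end{equation}

For arbitrary $a,b$ in one active tree, let $U_{ab}$ be the product of these
partial isometries along the path from $b$ to $a$, with $U_{aa} = P_a$. The
relations (\ref{eq:U}) remain true. For the first, move $w_b$ through one
factor at a time. For the second, move it to the middle of the product, cancel
the innermost pair of factors, and repeat. All factors are contractions and the
path has fewer than $n$ edges, so the errors simply add.

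\begin{lem} \label{lem:trans}
Let $a,b,c,e$ lie in one active tree, and let $X = P_b X P_c$ satisfy
$\|X\|_2 \leq 1$ and $N(X) \leq s_*$. Then $U_{ab} X U_{ce} = X' + O(\tau)$,
where $X' = P_a X' P_e$, $\|X'\|_2 \leq 1$ and
$N(X') \leq N(X) + 2 n s/\tau \leq 2 s_*$.
\end{lem}

\pf First let $\{a,b\}$ be an edge, and let $X = P_b X$ have $\|X\|_2 \leq 1$
and $N(X) \leq 2 s_*$. By Lemma~\ref{lem:rigid}(ii) and (\ref{eq:edge}),
$X = \lambda |Y_{ab}| V + O(\tau)$. Apply Lemma~\ref{lem:mult} with
$G = Y_{ab}^\dg$, $Z = X$ and $t = \tau$. It gives a contraction $A = P_a A$
with $N(AX) \leq N(X) + s/\tau$ and, by (\ref{eq:mult1}),
\[
 A X = \lambda Y_{ab} V + O(\tau) = U_{ab} X + O(\tau) .
\]
Repeat this step along the path from $b$ to $a$. Then take adjoints and repeat
it along the path from $c$ to $e$. There are fewer than $2n$ steps. The norm
$\| \cdot \|_2$ never increases, and $N$ stays below
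$s_* + 2 n s/\tau \leq 2 s_*$, so every step is justified. Again the errors
add. \qed

Choose a root $r$ in each active tree, and for $a,b$ in that tree put
\[
 E_{ab} = U_{ar} w_r U_{rb} .
\]

\begin{lem} \label{lem:units}
One has $N(E_{ab}) = O(\tau)$. If $X = P_a X P_b$ has $\|X\|_2 \leq 1$ and
$N(X) \leq s_*$, then $X = \lambda E_{ab} + O(\tau)$ for some
$|\lambda| \leq 1$.
\end{lem}

\pf The first claim follows from Lemma~\ref{lem:trans} applied to $w_r$,
together with (\ref{eq:level}), (\ref{eq:w}) and
$N \leq \sqrt2 \, \| \cdot \|_2$.

For the second, Lemmas~\ref{lem:trans} and~\ref{lem:rigid}(i) give
$U_{ra} X U_{br} = \lambda w_r + O(\tau)$. Multiply this by $U_{ar}$ on the
left and by $U_{rb}$ on the right. It remains to observe that
$U_{ar} U_{ra} X = X + O(\tau)$ and $X U_{br} U_{rb} = X + O(\tau)$. These
follow from (\ref{eq:U}) and Lemma~\ref{lem:rigid}(ii), applied to $X$ and to
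$X^\dg$. \qed

\subsection{Proof of Theorem~\ref{thm:struct}}

{\bf The space $\cW$.} Fix an active tree $j$ with root $r$, and put
\[
 \theta = \tau + 2 \max_a \| (U_{ra} U_{ar} - I) w_r \|_\infty = O(\tau) ,
\]
where $a$ runs over the tree. Let $\cK_j$ be the spectral subspace of $w_r$ for
$[\theta,\infty)$, and let $w$ be the part of $w_r$ on $\cK_j$. Then
$w = w_r + O(\tau)$, and in particular $w \neq 0$.

On $\cK_j$ the operator $U_{ar}^\dg U_{ar} - I$ has norm at most $\frac12$. The
restriction of $U_{ar}$ to $\cK_j$ therefore has a polar decomposition
$V_a T_a$, in which $V_a$ is an isometry from $\cK_j$ into the range of $P_a$.
By (\ref{eq:U}),
\[
 (I - T_a) w = (I + T_a)^{-1} (I - T_a^2) w = O(\tau) ,
\]
so that $V_a w = U_{ar} w + O(\tau)$. With $\omega_j^{1/2} = w/\|w\|_2$, we
obtain
\begin{equation} \label{eq:exact}
 V_a \, \omega_j^{1/2} \, V_b^\dg = E_{ab} + O(\tau) .
\end{equation}
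Let $\cL_j$ have an orthonormal basis $|a\ket$ indexed by the vertices of the
tree, and identify $|a\ket \ot v$ with $V_a v$. Since the $P_a$ are orthogonal,
this embeds $\bigoplus_j \cL_j \ot \cK_j$ isometrically in ${\bf C}^n$. Let
$\cH_0$ be the orthogonal complement. The matrices on the left of
(\ref{eq:exact}) form an orthonormal basis of $\cW$, so (a) follows from
Lemma~\ref{lem:units}.

\medskip
\noindent{\bf Proof of (b).} Let $X$ be as in (b), so that $\|X\|_2 \leq 1$ and
$N(X) \leq s$. For any projection $Q$,
\begin{equation} \label{eq:dom}
 \| Q X \|_\infty^2 \leq \| Q X Q \|_\infty \leq \| Q \sigma^{1/2} \|_\infty .
\end{equation}
Put $G_a = |Z_a^\dg|$, and let $Q$ be the spectral projection of
$G = \sum_a G_a$ for $[0,\tau^2)$. Then $Q Z_a = O(\tau^2)$ for all $a$. Hence
$Q \sigma^{1/2} = O(\tau^2)$, and (\ref{eq:dom}) gives $Q X = O(\tau)$.

Apply Lemma~\ref{lem:mult} with these $G_a$, with $Z = X$, and with
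$t = \tau^3$, $\ell = \tau^2$. It gives matrices $X_a = P_a A X$ with
$\|X_a\|_2 \leq 1$ and
\[
 X_a = P_a X + O(\tau) , \qquad N(X_a) = O(s \tau^{-3}) .
\]
Since $Q X_a^\dg = Q X P_a + O(\tau) = O(\tau)$, we can apply the lemma again
with $Z = X_a^\dg$. After taking adjoints, we have matrices
$X_{ab} = P_a X_{ab} P_b$ with
\[
 X_{ab} = P_a X P_b + O(\tau) , \qquad \|X_{ab}\|_2 \leq 1 , \qquad
 N(X_{ab}) = O(s \tau^{-3}) .
\]
In particular $N(X_{ab}) \leq s_*$. There are now three cases.
\begin{itemize}
\item If $a$ is inactive, then $P_a \sigma^{1/2} = Z_a + O(\tau^2) = O(\tau^2)$,
 and (\ref{eq:dom}) gives $P_a X P_b = O(\tau)$. The same holds if $b$ is
 inactive.
\item If $a$ and $b$ lie in different trees, then $X_{ab} = O(\tau)$ by
 Lemma~\ref{lem:max}(i).
\item If $a$ and $b$ lie in the same active tree, then $X_{ab}$ is within
 $O(\tau)$ of $\cW$ by Lemma~\ref{lem:units} and (\ref{eq:exact}).
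\end{itemize}
Summing over $a$ and $b$ proves (b). \qed

\section{Proof of the stability bound} \label{sect:proof}

We now prove Theorem~\ref{thm:main}. Write $\Delta = \Delta(\rho)$. Since
$d \leq 2$, we may assume that $0 < \Delta < 1$. The right side of
(\ref{eq:main}) then increases with $n$, so we may also restrict $\cH_2$ to the
support of $\rho_2$ and assume that $\sigma = \rho_2 > 0$. Put
$\tau = \Delta^{1/(112 n)}$. We must show that $d(\rho) = O(\tau^{1/4})$.

\subsection{The Dirichlet form of the recovery channel}

Let $\cR$ be the channel of Theorem~\ref{thm:rec} for
$\gamma_{23} = \rho_{23}$. Then $\Phi = \tr_3 \circ \, \cR$ is a channel on
$\cH_2$ with $\Phi(\sigma) = \sigma$ and
$\| \rho_{12} - \Phi(\rho_{12}) \|_1 \leq 2 \sqrt\Delta$. Define
\[
 \Gamma(X) = \sigma^{1/4} X \sigma^{1/4} , \qquad
 \Lambda = \Gamma^{-1} \circ \Phi \circ \Gamma .
\]
Both $\Lambda$ and its Hilbert-Schmidt adjoint $\widehat\Lambda$ are completely
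positive and fix $\sigma^{1/2}$. The powers of $\widehat\Lambda \Lambda$
therefore preserve the set $\{ -\sigma^{1/2} \leq X \leq \sigma^{1/2} \}$, and
so are bounded. As $\widehat\Lambda \Lambda$ is self-adjoint, it follows that
$\Lambda$ is a contraction for $\| \cdot \|_2$. Let $N$ be the associated
seminorm.

For $0 \leq E \leq I$ on $\cH_1$, put $\rho_E = \tr_1 (E \rho_{12})$ and
$X_E = \Gamma^{-1}(\rho_E)$. Then $0 \leq X_E \leq \sigma^{1/2}$, and
\[
 N(X_E)^2 = \tr \Big[ \big( E \ot \sigma^{-1/2} \rho_E \, \sigma^{-1/2} \big)
   \big( \rho_{12} - \Phi(\rho_{12}) \big) \Big] \leq \sqrt\Delta ,
\]
because the first factor lies between $0$ and $I$ and the second is traceless.
Thus $N(X_E) \leq \tau^{28n}$.

Let $\cW$ be the space given by Theorem~\ref{thm:struct}, and let $\Pi$ be the
orthogonal projection onto it. Then
\begin{equation} \label{eq:XE}
 \Pi(X_E) = X_E + O(\tau) \qquad \hbox{for all } 0 \leq E \leq I .
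\end{equation}
If $X_j$ denotes the compression of $X$ to $\cL_j \ot \cK_j$, we have
\[
 \Pi(X) = \bigoplus_j \tr_{\cK_j} \big[ \omega_j^{1/4} X_j \, \omega_j^{1/4} \big]
   \ot \omega_j^{1/2} ,
\]
so $\Pi$ is completely positive.

\subsection{Approximating $\rho_{12}$}

Let $y = \Pi(\sigma^{1/2}) = \bigoplus_j y_j \ot \omega_j^{1/2}$. Then
$y \geq 0$ and $\|y\|_2 \leq 1$, and (\ref{eq:XE}) with $E = I$ gives
$y = \sigma^{1/2} + O(\tau)$. Recall that
$\| a^{1/2} - b^{1/2} \|_\infty \leq \| a - b \|_\infty^{1/2}$ for
$a, b \geq 0$. The map $\Gamma'(X) = y^{1/2} X y^{1/2}$ therefore satisfies
\begin{equation} \label{eq:Gamma}
 \Gamma'(X) = \Gamma(X) + O(\tau^{1/2}) \qquad \hbox{for } \|X\|_2 \leq 1 .
\end{equation}
Applying the completely positive map $\Gamma' \circ \Pi \circ \Gamma^{-1}$ to
subsystem $2$ of $\rho_{12}$ gives an operator of the form
\[
 \widetilde\rho_{12} = \bigoplus_j \kappa_j \ot \omega_j , \qquad
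 \kappa_j \geq 0 \hbox{ on } \cH_1 \ot \cL_j .
\]
Its marginal on $\cH_2$ is $\Gamma'(y) = y^2$, so that
$\tr_1 \kappa_j = y_j^2$.

Let $D = \widetilde\rho_{12} - \rho_{12}$. By (\ref{eq:XE}) and
(\ref{eq:Gamma}),
\[
 \tr_1 (E D) = \Gamma'(\Pi X_E) - \Gamma(X_E) = O(\tau^{1/2})
\]
uniformly in $0 \leq E \leq I$. Every contraction $B$ on $\cH_1$ is a
combination of four such $E$ with coefficients of modulus one, so also
$\tr_1 (B D) = O(\tau^{1/2})$. Write $D = \sum_{i,i'} D_{ii'} \ot |i \ket \bra i'|$
in a basis of $\cH_2$. Then
$\|D_{ii'}\|_1 = \max_B | \bra i | \tr_1 (B D) | i' \ket |$, and summing the
$n^2$ terms gives
\begin{equation} \label{eq:rho12}
 \widetilde\rho_{12} = \rho_{12} + O(\tau^{1/2}) ,
\end{equation}
with no dependence on $\dim \cH_1$.

\subsection{Approximating $\rho_{123}$}

It remains to show that $\cR$ acts, approximately, only on the factors
$\cK_j$. If $W \in \cW$ and $\|W\|_2 \leq 1$, then $\Lambda W = W + O(\tau)$ by
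(\ref{eq:move}) and Theorem~\ref{thm:struct}(a). Since
$\Phi \circ \Gamma = \Gamma \circ \Lambda$, it follows from (\ref{eq:Gamma})
that
\begin{equation} \label{eq:fix}
 \Phi(\Gamma' W) = \Gamma' W + O(\tau^{1/2}) .
\end{equation}

Fix $j$ with $y_j \neq 0$; for the other indices $\kappa_j = 0$. Write
$y_j = \sum_i \eta_i |i \ket \bra i|$ in an eigenbasis. Let
$\phi = \sum_i \eta_i |i\ket \ot |i\ket \in \cL_j' \ot \cL_j$, where $\cL_j'$ is
a copy of $\cL_j$, and put $\Theta = |\phi \ket \bra \phi| \ot \omega_j$. Note
that $\tr \Theta \leq 1$. With respect to $\cL_j'$, the $(i,i')$ block of
$\Theta$ is $\Gamma'(W)$ for
$W = \sqrt{\eta_i \eta_{i'}} \, |i \ket \bra i'| \ot \omega_j^{1/2}$. Hence
(\ref{eq:fix}) gives $\Phi(\Theta) = \Theta + O(\tau^{1/2})$.

Let $\Xi = \cR(\Theta)$, and let $Q$ be the projection onto
${\bf C} \phi \ot \cK_j \ot \cH_3$. Since $Q$ acts trivially on $\cH_3$ and
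$\tr_3 \Xi = \Phi(\Theta)$, we have $\tr (I - Q) \Xi = O(\tau^{1/2})$. Writing
$\Xi - Q \Xi Q = (I-Q) \Xi + Q \Xi (I-Q)$ and using the Schwarz inequality, as
in the gentle measurement lemma \cite{Wi99}, we find
\[
 \| \Xi - Q \Xi Q \|_1 \leq 2 \big[ \tr (I-Q) \Xi \big]^{1/2} = O(\tau^{1/4}) .
\]
Moreover, $Q \Xi Q = |\phi \ket \bra \phi| \ot \nu_j$ for some $\nu_j \geq 0$ on
$\cK_j \ot \cH_3$.

The vector $\phi$ purifies $y_j^2 = \tr_1 \kappa_j$. Hence there is a channel
from $\cL_j'$ to $\cH_1$ which takes $|\phi \ket \bra \phi|$ to $\kappa_j$. This
channel commutes with $\cR$, and applying it gives
\[
 \cR(\kappa_j \ot \omega_j) = \kappa_j \ot \nu_j + O(\tau^{1/4}) .
\]
Sum over $j$, and use (\ref{eq:rho12}) and Theorem~\ref{thm:rec}(i). The result
is
\[
 \mu := \bigoplus_j \kappa_j \ot \nu_j
  = \cR(\widetilde\rho_{12}) + O(\tau^{1/4}) = \rho_{123} + O(\tau^{1/4}) .
\]
If $\mu = 0$, this says that $1 = O(\tau^{1/4})$, and there is nothing to prove.
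Otherwise $\mu/\tr \mu$ has the form (\ref{eq:HJPW}), with $\cH_0$ as an extra
summand of weight zero. Normalizing at most doubles the distance to $\rho$.
Thus $d(\rho) = O(\tau^{1/4}) = O(\Delta^{1/(448n)})$. \qed

\section{Optimality of the exponent} \label{sect:example}

\subsection{The example}

On ${\bf C}^n$, let $J = \sum_{i<n} |i+1 \ket \bra i|$, $T = J + J^\dg$ and
$F_i = |i \ket \bra i|$. With $\sigma_z = {\rm diag}(1,-1)$, define
\begin{equation}
 \rho(t) = \frac{1}{4n} \Big[ I \ot (I + t T) \ot I
  + \tfrac14 \, \sigma_z \ot F_1 \ot I + \tfrac14 \, I \ot F_n \ot \sigma_z \Big] .
\end{equation}
This describes a particle hopping on a path, with a classical bit coupled to
each end. The matrix $\rho(t)$ is block diagonal with blocks
$(I + X_{ac})/(4n)$ for $a, c = \pm 1$, where
\[
 X_{ac} = t T + \tfrac14 (a F_1 + c F_n) .
\]
For $|t| \leq \frac14$ and $a, c \in \{0, \pm 1\}$ we have
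$\|X_{ac}\|_\infty \leq \frac34$, even for complex $t$. In particular,
$\rho(t)$ is a strictly positive density matrix for $0 < t \leq \frac14$.

\subsection{The deficit is small} \label{sect:small}

Let $f(x) = (1+x) \log (1+x) - x = \sum_{k \geq 2} (-x)^k / [k(k-1)]$. A direct
calculation gives
\begin{equation} \label{eq:mixed}
 \Delta[\rho(t)] = \frac{1}{4n} \sum_{a,c = \pm 1}
  \tr \big[ f(X_{ac}) - f(X_{a0}) - f(X_{0c}) + f(X_{00}) \big] .
\end{equation}
The right side is analytic in $t$ on the disc $|t| \leq \frac14$. It is bounded
there by $4$, since $\|f(X)\|_\infty \leq 1$ for contractions $X$.

Expand (\ref{eq:mixed}) in words in $T$, $F_1$ and $F_n$. The words which do
not contain both $F_1$ and $F_n$ cancel. The trace of any other word is a sum
over closed walks on the path which visit both ends, so it vanishes unless the
word has at least $2n-2$ factors $T$. Thus (\ref{eq:mixed}) has a zero of order
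at least $2n-2$ at $t = 0$. The Schwarz lemma now gives the first inequality in
(\ref{eq:example}).

\subsection{The distance is large}

Let $\mu$ be a Markov state on ${\bf C}^2 \ot \cH_2' \ot {\bf C}^2$, where
$\cH_2' \supset {\bf C}^n$, and extend all matrices on ${\bf C}^n$ by zero. Put
$\epsilon = n \| \mu - \rho(t) \|_1$. Suppose, for a contradiction, that
$\epsilon \leq t/25$, so that $\epsilon \leq 1/100$.

Let $B_t = n \rho(t)_2$, which equals $I + tT$ on ${\bf C}^n$, and define
\[
 B = n \mu_2 , \qquad
 D = n \tr_{13} [(\sigma_z \ot I \ot I) \mu] , \qquad
 D' = n \tr_{13} [(I \ot I \ot \sigma_z) \mu] .
\]
These differ from $B_t$, $F_1/4$ and $F_n/4$, respectively, by at most
$\epsilon$ in trace norm. By (\ref{eq:HJPW}), they have the form
\[
 B = \bigoplus_j \lambda_j \ot \omega_j , \qquad
 D = \bigoplus_j d_j \ot \omega_j , \qquad
 D' = \bigoplus_j \lambda_j \ot d_j' ,
\]
with $\lambda_j, \omega_j \geq 0$ and $d_j, d_j'$ self-adjoint.

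One eigenvalue of $D$ is at least $\frac14 - \epsilon$, and all others have
modulus at most $\epsilon$. The top unit eigenvector $u$ therefore lies in a
single summand $j$. From
$\frac14 - \epsilon \leq \bra u, D u \ket \leq \frac14 |\bra 1 | u \ket|^2 + \epsilon$
we get $|\bra 1 | u \ket|^2 \geq 1 - 8 \epsilon$. In the same way, the top
eigenvector $u'$ of $D'$ lies in a summand $j'$ and has
$|\bra n | u' \ket|^2 \geq 1 - 8 \epsilon$. Let $P$ be the projection onto the
summand $j$.

Suppose first that $j = j'$. Then $\tr P (F_1 + F_n) \geq 2 - 16 \epsilon$, so
$P (F_1 + F_n) P$ has two eigenvalues $\geq 1 - 16 \epsilon$. Since
$B \geq \frac12 (F_1 + F_n) - \epsilon I$, the second largest eigenvalue of
$\lambda_j \ot \omega_j$ is at least $\frac12 - 9 \epsilon > 0.4$. On the other
hand, the spectrum of $d_j \ot \omega_j$ shows that every eigenvalue of
$\omega_j$ after the largest is at most
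$\epsilon/(\frac14 - \epsilon) \leq \frac1{24}$ times the largest. The spectrum
of $\lambda_j \ot d_j'$ shows the same for $\lambda_j$. So the second largest
eigenvalue of $\lambda_j \ot \omega_j$ is at most $\|B\|_\infty/24 < 0.1$, a
contradiction.

Suppose next that $j \neq j'$. Then $\tr P (F_1 - F_n) \geq 1 - 16 \epsilon$.
We have $[B_t, J] = t [J^\dg, J] = t (F_1 - F_n)$, while $\tr P [B,J] = 0$
because $P$ commutes with $B$. Hence
\[
 t (1 - 16 \epsilon) \leq \tr P [B_t - B, J] \leq 2 \epsilon ,
\]
which contradicts $\epsilon \leq t/25$.

Therefore $\| \mu - \rho(t) \|_1 > t/(25n)$. This proves (\ref{eq:example}), and
eliminating $t$ gives $d \geq \Delta^{1/(2n-2)}/(200n)$. The proof of
Theorem~\ref{thm:example} is complete. \qed

\section{Monotonicity under partial trace} \label{sect:mono}

For strictly positive density matrices, Ruskai \cite{Ru} also showed that
$H(\rho_2,\gamma_2) = H(\rho_{23},\gamma_{23})$ if and only if
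\begin{equation} \label{eq:logmono}
 \log \rho_{23} - \log \gamma_{23} = \log \rho_2 - \log \gamma_2 .
\end{equation}
This condition is stable with an exponent of the same order.

\begin{thm} \label{thm:mono}
Let $\rho_{23}, \gamma_{23} > 0$ be density matrices, and put
$\epsilon = H(\rho_{23},\gamma_{23}) - H(\rho_2,\gamma_2)$. There are density
matrices $\rho_{23}', \gamma_{23}' > 0$ which satisfy
{\em (\ref{eq:logmono})} and
\[
 \| \rho_{23} - \rho_{23}' \|_1 + \| \gamma_{23} - \gamma_{23}' \|_1
  \leq K n^K \epsilon^{1/(1344 n)} ,
\]
where $K$ is an absolute constant. For $n \geq 2$, no such bound holds with an
exponent larger than $1/(2n-2)$.
\end{thm}

\pf We may assume that $0 < \epsilon < 1$. Introduce a qubit $\cH_1$ and the
state
\begin{equation} \label{eq:flag}
 \xi = \tfrac12 |0 \ket \bra 0| \ot \rho_{23}
     + \tfrac12 |1 \ket \bra 1| \ot \gamma_{23} .
\end{equation}
By Theorem~\ref{thm:rec}(ii), the state $\xi' = \cR(\xi_{12})$ has
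$\| \xi - \xi' \|_1 \leq \sqrt\epsilon$. Write $S(1|23)$ for
$S(\xi_{123}) - S(\xi_{23})$, evaluated in the state indicated by a subscript.
Monotonicity under $\cR$ gives
$\Delta(\xi) \leq S(1|23)_{\xi'} - S(1|23)_\xi$.

The continuity bound of \cite{Wi16} says that the conditional entropies of a
qubit in two states at trace-norm distance at most $2 \delta$ differ by at most
$2 \delta \log 2 + (1+\delta) \log (1+\delta) - \delta \log \delta$. Hence
$\Delta(\xi)$ is at most an absolute multiple of $\epsilon^{1/3}$. By
Theorem~\ref{thm:main}, there is a strictly positive $\mu$ of the form
(\ref{eq:HJPW}) with $\mu = \xi + O(\epsilon^{1/(1344n)})$.

Let $\rho_{23}'$ and $\gamma_{23}'$ be the normalizations of
$\bra 0 | \mu | 0 \ket$ and $\bra 1 | \mu | 1 \ket$. They satisfy the stated
bound. Both have the form $\bigoplus_j x_j \ot \nu_j$ with the same $\nu_j$, so
they satisfy (\ref{eq:logmono}).

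For the last claim, write the state $\rho(t)$ of Section~\ref{sect:example} in
the form (\ref{eq:flag}). For the resulting pair,
$\epsilon = \frac{1}{2n} \sum_{c = \pm 1} \tr (g_c - g_0)$, where
\[
 g_c = (I + X_{1,c}) \big[ \log (I + X_{1,c}) - \log (I + X_{-1,c}) \big] .
\]
This expression is analytic and bounded by $10$ for $|t| \leq \frac14$. Only
words containing both $F_1$ and $F_n$ survive in its expansion. As in
Section~\ref{sect:small}, it follows that $\epsilon \leq 10 (4t)^{2n-2}$. Any
pair satisfying (\ref{eq:logmono}) is recovered exactly by the channel of
Theorem~\ref{thm:rec}, and so defines a Markov state through (\ref{eq:flag}).
By Theorem~\ref{thm:example}, the sum of the two distances to such a pair is at
least $2t/(25n)$. Now let $t \to 0$. \qed

\section{Concluding remarks} \label{sect:conc}

The exact counterpart of Theorem~\ref{thm:struct} is the description of the
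fixed points of a channel used by Koashi and Imoto \cite{KI} and in
\cite{HJPW}. Kitaev \cite{Ki} proved a dimension-free structure theorem for
channels which are almost idempotent. The channel $\Phi$ of
Section~\ref{sect:proof} need not be almost idempotent, and we do not use that
result. A power law with an unspecified exponent, depending on all three
dimensions, could be extracted from Theorem~\ref{thm:rec} and the
{\L}ojasiewicz inequality for semi-algebraic functions. That argument would not
identify the order of the exponent or give a polynomial prefactor.

Salzmann, Bergh and Datta \cite{SBD} showed that an approximate fixed point
equation for a {\em local} channel cannot always be repaired with a
dimension-independent exponent. Their example is essentially classical, whereas
classical distributions obey $d \leq \sqrt{2\Delta}$, so the obstruction in
Theorem~\ref{thm:example} is a different one. The smallness of $\Delta$ in our
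example is a one-particle version of the decay of conditional mutual
information in Gibbs states of spin chains \cite{KB}. What the example adds is
that reaching an exact Markov state still costs about as much as cutting one
bond.

Several questions remain. We have not tried to optimize the number $448$, and
the exact value of $\alpha_n$ is unknown. Corollary~\ref{cor:exp} determines
the order of $\log [1/\epsilon_n(\delta)]$ when $\delta$ is polynomially small
in $n$. For fixed $\delta$ it shows that $\Delta \leq n^{-Cn}$ suffices, with
$C$ depending on $\delta$, but it does not decide whether a much larger deficit
would do. Finally, Theorem~\ref{thm:mono} concerns partial traces. We have not
proved a version for general channels in which the input and output spaces are
both kept fixed.

\end{document}
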